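\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{The exact range of exponents in local Tb theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a space of homogeneous type, consider the local $Tb$ theorem under the scale invariant conditions $b^1_Q\in L^p$, $b^2_Q\in L^q$, $Tb^1_Q\in L^r$, $T^*b^2_Q\in L^s$, the last two on a neighborhood of $Q$. We show that, when the space has no atoms, it holds if and only if $p,q>1$ and either $1/p+1/q\le1$, or $r\ge q'$ and $s\ge p'$. In the first case $r,s>0$ are arbitrary, and a bound in measure on $Q$ is enough. For $p=q<2$, the duality of exponents is necessary even for antisymmetric kernels. As an application, we remove the Hardy property from the theorem of Auscher and Routin on balls.
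\end{abstract}

\subjclass[2020]{42B20}
\keywords{Local Tb theorem, singular integral operators, space of homogeneous type, Cotlar's inequality, martingales}

\maketitle

\tableofcontents

\section{Introduction}

This paper determines how much integrability is needed in the local $Tb$ theorem. That theorem deduces the $L^2$ boundedness of a singular integral operator $T$ from the existence, for each dyadic cube $Q$, of two functions of mean one on $Q$ with scale invariant bounds
\[ b^1_Q\in L^p,\qquad b^2_Q\in L^q,\qquad Tb^1_Q\in L^r,\qquad T^*b^2_Q\in L^s. \]
Four exponents are involved, but the known theorems which test $T$ itself, and not its maximal truncations, assume $r\ge q'$ and $s\ge p'$. These relations allow one to estimate $\langle Tb^1_Q,b^2_R\rangle$ and $\langle b^1_Q,T^*b^2_R\rangle$ by H\"older's inequality. They are demanding when $p$ and $q$ are small: $Tb^1_Q$ must then be more integrable than $b^1_Q$, which even a bounded operator does not guarantee.

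Theorem \ref{main} says exactly when they are needed. If $p,q>1$ and $1/p+1/q\le1$, they can be dropped altogether. For example, with test functions in $L^2$, it suffices that $Tb^1_Q$ and $T^*b^2_Q$ be bounded on $Q$ outside a set of small relative measure. If $1/p+1/q>1$, neither relation can be weakened, in any space of homogeneous type without atoms, even if the other image is bounded. For $p=q<2$ there are counterexamples with antisymmetric kernels, so the classical weak boundedness property does not help.

The first local $Tb$ theorem, with all four exponents infinite, is due to M. Christ \cite{Christ}. Auscher, Hofmann, Muscalu, Tao and Thiele \cite{AHMTT} obtained the case $r=q'$, $s=p'$ for perfect dyadic operators, and S. Hofmann \cite{Hofmann2} asked for the same result for standard kernels. After \cite{Hofmann}, the range $1/p+1/q\le1$ was treated by Auscher and Yang \cite{AY}, and on spaces of homogeneous type by Tan and Yan \cite{TanYan} and by Auscher and Routin \cite{AR}. The main theorem of \cite{AR}, which is our starting point, covers all $1<p,q<\infty$, with testing on a neighborhood of $Q$ and two further hypotheses of weak boundedness type. Hyt\"onen and Nazarov \cite{HN} removed these two hypotheses, by means of a theorem which only requires the maximal truncations of the test functions to be bounded in measure. Martikainen, Mourgoglou and Tolsa \cite{MMT} dispensed with the neighborhood for some exponents with $1/p+1/q>1$. For non-doubling measures we refer to \cite{LM}, \cite{MMT} and to the recent work of Merlo, Mourgoglou and Puliatti \cite{MMP}.

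The preprint \cite{LV} of Lacey and V\"ah\"akangas states that $p=q=r=s>1$ is sufficient on $\R^n$. Its Proposition 2.1 appeals to the classical Cotlar inequality, whose constant involves the norm to be estimated (on this difficulty, see \cite[Section 3]{HN}). Our examples show that the statement fails for every exponent less than $2$.

Let us indicate the methods. For $1/p+1/q<1$, one can lower $r$ and $s$ by interpolation and absorption, as is done in \cite{HN} for maximal truncations; see also \cite{SSU} for a reduction to bounded test functions when $p>2$. On the line $1/p+1/q=1$ there is no room to interpolate. We cut the two test functions at matching heights, selected by the pigeonhole principle, and obtain a Cotlar type estimate in which $\|T\|$ has a small coefficient. The counterexamples rest on a martingale $Z$ which tends to zero in probability. The test functions are comparable to powers of the running maximum of $|Z|$; they are discrete versions of the martingales of Az\'ema and Yor \cite{AzY}. The operator is then defined so as to almost annihilate them. Its kernel is made of many small pieces at widely separated scales, a device familiar from Bourgain's transference argument \cite{Bourgain} and from Nazarov's remodeling (see \cite{KT}).

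Section 2 fixes the setting and lists the results we quote. The theorems are stated and discussed in Section 3, and the version on balls is deduced in Section 4. Sections 5 and 6 contain the proof of sufficiency. The counterexamples are constructed in Section 7, and Section 8 completes the proof of necessity.

\section{Notations and preliminaries}

Let $(X,\rho)$ be a metric space with a Borel measure $\mu$ such that
\[ 0<\mu(B(x,2t))\le C_D\,\mu(B(x,t))<\infty,\qquad x\in X,\ t>0. \]
Atoms are allowed until Section 7. We write
\[ \langle f,g\rangle=\int_X fg\,d\mu,\qquad [f]_E=\frac1{\mu(E)}\int_Ef\,d\mu,\qquad \|f\|_{\nu,E}=[|f|^\nu]_E^{1/\nu}, \]
with the essential supremum when $\nu=\infty$. A function is supported on $E$ if it vanishes outside $E$. The uncentered Hardy--Littlewood maximal operator is denoted by $M$. Implicit constants may depend on $C_D$, on the constants of Lemma \ref{cubes}, on the exponents, and on the constants $\alpha$ and $C_A$ introduced below.

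\subsection{Dyadic cubes}
We fix a system of cubes given by the following lemma.

\begin{lem}[Christ \cite{Christ}]\label{cubes}
There are constants $0<\delta<1$ and $a_0,\eta_0,C_1,C_2>0$ and, for each $j\in\Z$, a family $\D_j$ of disjoint open sets with the following properties, where $l(Q)=\delta^j$ for $Q\in\D_j$.
\begin{enumerate}
\item $\D_j$ covers $X$ up to a null set, and each member of $\D_{j+1}$ lies in a member of $\D_j$.
\item Each $Q\in\D_j$ contains a ball $B(z_Q,a_0l(Q))$, and $\diam Q\le C_1l(Q)$.
\item $\mu(\{x\in Q:\rho(x,X\setminus Q)\le t\,l(Q)\})\le C_2t^{\eta_0}\mu(Q)$ for $Q\in\D_j$ and $t>0$.
\end{enumerate}
\end{lem}

A cube always comes with its generation $j$. The subcubes of $Q$ are $Q$ and its descendants. A cube has a bounded number of children, each of measure comparable to its own. We denote by $\widehat Q$ the union of the cubes $Q'$ of the same generation as $Q$ with $\rho(Q,Q')<l(Q)$. Set
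\[ d_Q(x)=\min\big(l(Q),\rho(x,X\setminus Q)\big),\qquad \omega_Q=1+\log\big(l(Q)/d_Q\big)\ \text{ on }Q. \]
The function $d_Q$ is $1$-Lipschitz on $X$, and property (3) gives
\begin{equation}\label{log}
\|\omega_Q\|_{\nu,Q}\lesssim1,\qquad 0<\nu<\infty.
\end{equation}

\begin{remark}\label{restrict}
Each cube $F$ is itself a space of homogeneous type, with uniform constants. Indeed, if $x\in F$ and $t\le l(F)$, the open set $B(x,t/2)\cap F$ meets a subcube of length comparable to $t$ and of diameter less than $t/2$, so that $\mu(B(x,t)\cap F)\approx\mu(B(x,t))$. The subcubes of $F$, with $F$ repeated in all earlier generations, satisfy Lemma \ref{cubes} in this space.
\end{remark}

\subsection{Singular integral operators}
Let $\lambda(x,y)=\mu(B(x,\rho(x,y)))$ and $0<\alpha\le1$.

\begin{definition}
A singular integral operator (sio) is an operator $Tf(x)=\int K(x,y)f(y)\,d\mu(y)$ whose kernel is measurable, bounded on bounded subsets of $X\times X$, and satisfies
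\begin{gather}
|K(x,y)|\le\frac{C_K}{\lambda(x,y)},\label{standard1}\\
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\Big(\frac{\rho(x,x')}{\rho(x,y)}\Big)^\alpha\frac{C_K}{\lambda(x,y)}\label{standard2}
\end{gather}
for $x\ne y$ and $\rho(x,x')\le\rho(x,y)/2$.
\end{definition}

As in \cite{AR} and \cite{HN}, the boundedness of the kernel is a qualitative assumption, and no estimate depends on it. We write $T^*$ for the operator with kernel $K(y,x)$, and $\|T\|$ for the norm on $L^2(X)$. The restriction of $T$ to a cube $F$ is an sio on $F$ with the same $C_K$, and its norm is finite.

We quote two results. The first is the classical estimate (see \cite{CW})
\begin{equation}\label{CZ}
\|T\|_{L^\nu\to L^\nu}\lesssim C_K+\|T\|,\qquad 1<\nu<\infty.
\end{equation}
The second is the local $Tb$ theorem with all exponents equal to $2$.

\begin{thm}[{Auscher and Routin \cite[Sections 3 and 8.2]{AR}}]\label{L2}
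Let $T$ be an sio. Suppose that each cube $Q$ supports functions $b^1_Q,b^2_Q$ such that $[b^i_Q]_Q=1$, $\|b^i_Q\|_{2,Q}\le C_A$, $\|Tb^1_Q\|_{2,Q}\le\Lambda$ and $\|T^*b^2_Q\|_{2,Q}\le\Lambda$. Then $\|T\|\lesssim C_K+\Lambda$.
\end{thm}

The linear form of the bound comes from dividing $T$ by $C_K+\Lambda$. For the same reason, we may take $C_K=\Lambda=1$ whenever we prove a bound of this form. The choice $b^i_Q=1_Q$ shows that, in order to estimate $\|T\|$, it suffices to estimate uniformly the restrictions of $T$ to cubes.

It will be convenient to use the averaged truncations
\[ t_Q(f)=[T(f1_{X\setminus Q})]_Q,\qquad T_\#f(x)=|Tf(x)|+\sup_{Q\ni x}|t_Q(f)|. \]

\begin{lem}\label{standard}
Let $C_K\le1$ and $1<\nu\le\infty$, and fix $A\geq1$. Let $Q$ be a cube, and let $f$ be integrable with bounded support. For $x\in Q$,
\begin{equation}\label{near}
\int_{d_Q(x)/2\le\rho(x,y)\le Al(Q)}\frac{|f(y)|}{\lambda(x,y)}\,d\mu(y)\lesssim\omega_Q(x)Mf(x).
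\end{equation}
Moreover,
\begin{equation}\label{osc}
\|T(f1_{X\setminus Q})-t_Q(f)\|_{1,Q}+\|T(f1_{X\setminus\widehat Q})-t_Q(f)\|_{\infty,Q}\lesssim\|Mf\|_{\nu,Q}.
\end{equation}
If $f$ is supported on $Q$ and has mean zero, then
\begin{equation}\label{far}
\int_{X\setminus\widehat Q}|Tf|\,d\mu\lesssim\int_Q|f|\,d\mu.
\end{equation}
\end{lem}

\begin{proof}
The domain in \eqref{near} is covered by $\lesssim\omega_Q(x)$ dyadic annuli, each contributing $\lesssim Mf(x)$. Almost every $y\notin\widehat Q$ satisfies $\rho(y,Q)\ge l(Q)$. Summing \eqref{standard1} and \eqref{standard2} over annuli therefore gives \eqref{far}, and shows that the oscillation of $T(f1_{X\setminus\widehat Q})$ on $Q$ is $\lesssim\inf_QMf$. By \eqref{near} and \eqref{log}, $\|T(f1_{\widehat Q\setminus Q})\|_{1,Q}\lesssim\|Mf\|_{\nu,Q}$. These two facts imply \eqref{osc}.
\end{proof}

\section{Main results and comments}

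We begin with the description of all the possible exponents.

\begin{thm}\label{main}
Let $1\le p,q\le\infty$ and $0<r,s\le\infty$. The quadruple $(p,q;r,s)$ is admissible if $p,q>1$ and one of the following conditions holds:
\begin{enumerate}
\item[(A)] $1/p+1/q\le1$;
\item[(B)] $r\ge q'$ and $s\ge p'$.
\end{enumerate}
If $X$ has no atoms, no other quadruple is admissible.
\end{thm}

The terminology is as follows.

\begin{definition}
A $(p,q;r,s)$ pseudo-accretive system for $T$ is a family of functions $b^1_Q,b^2_Q$, indexed by the cubes and supported on $Q$, such that for some $C_A<\infty$ and all $Q$,
\begin{gather}
[b^1_Q]_Q=[b^2_Q]_Q=1,\label{acc1}\\
\|b^1_Q\|_{p,Q}\le C_A,\qquad\|b^2_Q\|_{q,Q}\le C_A,\label{acc2}\\
\|Tb^1_Q\|_{r,\widehat Q}\le C_A,\qquad\|T^*b^2_Q\|_{s,\widehat Q}\le C_A.\label{acc3}
\end{gather}
The quadruple $(p,q;r,s)$ is admissible if, for every sio having such a system, $\|T\|$ is bounded in terms of $X$, the exponents, $\alpha$, $C_K$ and $C_A$ only.
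\end{definition}

Let us discuss this statement.
\begin{enumerate}
\item The sufficiency of (B) is the main theorem of \cite{AR} without its weak boundedness hypotheses. It is due to Hyt\"onen and Nazarov \cite{HN}, and we include the few lines needed to recover it. The new assertions are the sufficiency of (A), whose substance is the case $1/p+1/q=1$, and the converse.
\item The two inequalities in (B) cannot be traded against each other. If $1/p+1/q>1$ and $s<p'$, even $r=\infty$ is not enough.
\item The counterexamples have real kernels and $\alpha=1$. When $X$ is unbounded, they can be assembled into one unbounded operator which has a $(p,q;r,s)$ system (Remark \ref{single}).
\item The failure is not caused by testing only on dyadic cubes. A ball $B$ contains a cube $Q$ of comparable length, and $|Tb^1_Q|+|T^*b^2_Q|\lesssim C_K$ almost everywhere off $\widehat Q$. Thus $b^i_B=\mu(B)\mu(Q)^{-1}b^i_Q$ satisfies the analogous conditions, with $2B$ in place of $\widehat Q$. The same applies to arbitrary cubes in $\R^n$.
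\item We do not address the question, studied in \cite{MMT} and \cite{MMP}, of replacing $\widehat Q$ by $Q$ in \eqref{acc3} when $1/p+1/q>1$ and (B) holds.
\end{enumerate}

In case (A) we prove more: neither the neighborhood nor any integrability of the images is needed.

\begin{thm}\label{measure}
Let $1<p<\infty$, $q=p'$ and $C_A<\infty$. There is $\eps>0$, depending only on $p$, $C_A$, $\alpha$ and the constants of $X$, with the following property. Let $T$ be an sio, and let $b^1_Q,b^2_Q$ be supported on $Q$ and satisfy \eqref{acc1} and \eqref{acc2}. Suppose that for some $\Lambda$ and all cubes $Q$,
\begin{equation}\label{acc0}
\mu\big(\{x\in Q:|Tb^1_Q(x)|+|T^*b^2_Q(x)|>\Lambda\}\big)\le\eps\mu(Q).
\end{equation}
Then $\|T\|\lesssim C_K+\Lambda$.
\end{thm}

If $p,q>1$ satisfy (A), they can be lowered to a pair of finite conjugate exponents, and \eqref{acc3} implies \eqref{acc0} by Chebyshev's inequality. So Theorem \ref{measure} contains the sufficiency of (A).

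Antisymmetric kernels, for which one may take $b^2_Q=b^1_Q$, are the most common in applications. They do not enjoy a larger range.

\begin{thm}\label{anti}
Suppose that $X$ has no atoms, and let $1<p\le\infty$ and $0<r\le\infty$. Then $(p,p;r,r)$ is admissible for the class of real antisymmetric kernels if and only if $p\ge2$ or $r\ge p'$.
\end{thm}

Our last statement concerns balls. With $r=q'$ and $s=p'$, it is stated in \cite{TanYan}. Auscher and Routin \cite{AR} observed that the argument there uses a Hardy inequality between $B$ and $2B\setminus B$, and proved the result for spaces in which this inequality holds. No such assumption is needed.

\begin{thm}\label{balls}
Let $1<p,q\le\infty$ with $1/p+1/q\le1$, let $r,s>0$, and let $T$ be an sio. Suppose that each ball $B$ supports functions $b^1_B,b^2_B$ with $[b^i_B]_B=1$ and
\[ \|b^1_B\|_{p,B}+\|b^2_B\|_{q,B}+\|Tb^1_B\|_{r,B}+\|T^*b^2_B\|_{s,B}\le C_A. \]
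Then $\|T\|\lesssim C_K+1$.
\end{thm}

\section{Proof of Theorem \ref{balls}}

We take Theorem \ref{measure} for granted, and may assume $C_K\le1$, $1<p<\infty$ and $q=p'$. Given a cube $Q$ and an integer $n\geq1$, consider the balls
\[ B_k=B\big(z_Q,\tfrac{a_0}2(1+\tfrac kn)l(Q)\big)\subset Q,\qquad0\le k\le n. \]
Choose $k<n$ with $\mu(B_{k+1}\setminus B_k)\le\mu(Q)/n$, and put $b^i_Q=\mu(Q)\mu(B_k)^{-1}b^i_{B_k}$. These functions satisfy \eqref{acc1}, and \eqref{acc2} with a constant independent of $n$. Let $\eps$ be the number which Theorem \ref{measure} associates with this constant, and fix $n\ge2/\eps$.

The points of $Q\setminus B_{k+1}$ are at distance at least $a_0l(Q)/(2n)$ from $B_k$. By \eqref{standard1}, $|Tb^1_Q|+|T^*b^2_Q|\le C(n)$ at these points. By Chebyshev's inequality, the same sum is uniformly bounded on $B_k$ outside a set of measure at most $\eps\mu(Q)/2$. Hence \eqref{acc0} holds with $\Lambda\lesssim1$. \qed

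\section{Reduction to maximal truncations}

We first observe that Theorem \ref{L2} improves itself when the test functions are bounded.

\begin{lem}\label{bounded}
Let $T$ be an sio and $F$ a cube. Suppose that each subcube $Q$ of $F$ supports functions $b^1_Q,b^2_Q$ with $[b^i_Q]_Q=1$, $|b^i_Q|\le C_A$, $\|Tb^1_Q\|_{1,Q}\le\Lambda$ and $\|T^*b^2_Q\|_{1,Q}\le\Lambda$. Then the restriction of $T$ to $F$ has norm $\lesssim C_K+\Lambda$.
\end{lem}

\begin{proof}
Take $C_K=\Lambda=1$, work in the space $F$, and let $N<\infty$ be the norm of the restriction. By H\"older's inequality and \eqref{CZ},
\[ \|Tb^1_Q\|_{2,Q}\le\|Tb^1_Q\|_{1,Q}^{1/3}\|Tb^1_Q\|_{4,Q}^{2/3}\lesssim(1+N)^{2/3}, \]
and likewise for $T^*b^2_Q$. Theorem \ref{L2} gives $N\lesssim(1+N)^{2/3}$, so $N\lesssim1$.
\end{proof}

The next proposition is a variant of the main theorems of \cite{HN} and \cite{MMP}. We give a short proof of the precise form that we need. As in those papers, it combines two stopping time families with the suppression of the kernel introduced by Nazarov, Treil and Volberg \cite{NTV}.

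\begin{prop}\label{maximal}
Let $1<\nu<\infty$ and $C_A<\infty$. There is $\eps_0=\eps_0(\nu,C_A)>0$ with the following property. Let $T$ be an sio, and suppose that each cube $Q$ supports functions $b^1_Q,b^2_Q$ with $[b^i_Q]_Q=1$ and $\|b^i_Q\|_{\nu,Q}\le C_A$, such that each of the sets
\[ \{x\in Q:T_\#b^1_Q(x)>\Lambda\},\qquad\{x\in Q:(T^*)_\#b^2_Q(x)>\Lambda\} \]
has measure at most $\eps_0\mu(Q)$. Then $\|T\|\lesssim C_K+\Lambda$.
\end{prop}

\begin{proof}
Take $C_K=\Lambda=1$, $\tau=(2C_A)^{-\nu'}$ and $\eps_0=\tau/8$. By Lemma \ref{bounded} and symmetry, it suffices to prove $\|T1_{Q_0}\|_{1,Q_0}\lesssim1$ for every cube $Q_0$.

\medskip\noindent\emph{Step 1: stopping cubes.}
Let $F$ be a cube and $b=b^1_F$. The stopping cubes of $F$ are its maximal subcubes $P$ such that
\[ |[b]_P|<\tfrac12,\quad\text{or}\quad\|Mb\|_{\nu,P}>C_3,\quad\text{or}\quad\mu(P\cap\{T_\#b>1\})>\tfrac12\mu(P). \]
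If $\Omega$ is the union of the subcubes satisfying the first condition, then
\[ \mu(F)=\Big|\int_Fb\,d\mu\Big|\le\tfrac12\mu(F)+C_A\mu(F)^{1/\nu}\mu(F\setminus\Omega)^{1/\nu'}, \]
so $\mu(\Omega)\le(1-\tau)\mu(F)$. If $C_3$ is a large enough constant, each of the other two conditions accounts for a set of measure at most $\tau\mu(F)/4$. The stopping cubes therefore have total measure at most $(1-\tau/2)\mu(F)$.

Call a subcube $R$ of $F$ good for $b$ if it is not a subcube of a stopping cube. Then $|[b]_R|\ge1/2$ and $\|Mb\|_{\nu,R}\le C_3$. Also $|t_R(b)|\le1$, because $T_\#b\le1$ at some point of $R$. It follows that
\begin{equation}\label{good}
\|Mb\|_{\nu,P}+\|T(b1_{X\setminus P})\|_{1,P}\lesssim1
\end{equation}
whenever $P$ is a good cube or a child of a good cube $R$. Indeed, for a good cube this is a consequence of \eqref{osc}. For a child, one also estimates $T(b1_{R\setminus P})$ on $P$ by \eqref{near} and \eqref{log}.

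Start from $Q_0$ and repeat the construction in each stopping cube. This produces a family $\F^1$ containing $Q_0$. Define $\F^2$ in the same way from $T^*$ and the $b^2_F$, and let $\F=\F^1\cup\F^2$. Then
\begin{equation}\label{packing}
\sum_{F\in\F}\mu(F)\le\frac4\tau\,\mu(Q_0).
\end{equation}
Fix $F\in\F$. Let $\mathcal P$ consist of the maximal strict descendants of $F$ which belong to $\F$. Let $\mathcal S$ consist of the subcubes of $F$ which are not subcubes of any $P\in\mathcal P$, and let $G=F\setminus\bigcup_{\mathcal P}P$. We shall prove that
\begin{equation}\label{recursion}
\int_F|T1_F|\,d\mu\le C\mu(F)+\sum_{P\in\mathcal P}\int_P|T1_P|\,d\mu.
\end{equation}
This is enough. When \eqref{recursion} is iterated from $Q_0$, the remainder tends to zero by \eqref{packing} and the boundedness of $K$ on $Q_0\times Q_0$, and the main terms add up to $\lesssim\mu(Q_0)$.

\medskip\noindent\emph{Step 2: suppression.}
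The function $\Phi=\sum_{P\in\mathcal P}d_P$ is $1$-Lipschitz. Put
\[ \psi(x,y)=\min\Big(1,\Big(2-\frac{\max(\Phi(x),\Phi(y))}{\rho(x,y)}\Big)_+\Big),\qquad x\ne y, \]
and $\psi(x,x)=1_{\{\Phi=0\}}(x)$. This function is symmetric, and $|\psi(x,y)-\psi(x',y)|\lesssim\rho(x,x')/\rho(x,y)$ when $\rho(x,x')\le\rho(x,y)/2$. Thus $K\psi$ is the kernel of an sio $S$, with kernel constant $\lesssim1$.

We have $\psi(x,y)=1$ unless $x$ and $y$ lie in the same cube of $\mathcal P$. If $x\in P\in\mathcal P$, then $\psi(x,y)=0$ unless $\rho(x,y)\ge d_P(x)/2$. Since $d_R\le d_P$ for a subcube $R$ of $P$, \eqref{near} and \eqref{log} give
\begin{equation}\label{inside}
\|S(f1_R)\|_{1,R}\lesssim\|Mf\|_{\nu,R}\qquad\text{if $R$ is a subcube of some }P\in\mathcal P.
\end{equation}

\medskip\noindent\emph{Step 3: test functions for $S$.}
We check the hypotheses of Lemma \ref{bounded} for $S$ on $F$. If $R$ is a subcube of some $P\in\mathcal P$, we can use $1_R$, by \eqref{inside}.

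To treat $R\in\mathcal S$, let $F^1$ be the minimal cube of $\F^1$ of which $F$ is a subcube, and let $b=b^1_{F^1}$. All the cubes of $\mathcal S$ are good for $b$, so \eqref{good} holds for those of $\mathcal S\cup\mathcal P$. By the differentiation theorem, $|b|\le C_3$ and $|Tb|\le1$ almost everywhere on $G$. Hence
\[ \tilde b=b1_G+\sum_{P\in\mathcal P}[b]_P1_P \]
satisfies $|\tilde b|\lesssim1$. Our test function on $R$ is $\tilde b1_R/[b]_R$, which is bounded and has mean one. We have
\[ S(b1_R)=\begin{cases}Tb-T(b1_{X\setminus R})&\text{on }G\cap R,\\ T(b1_{X\setminus P})-T(b1_{X\setminus R})+S(b1_P)&\text{on }P\in\mathcal P,\ P\subset R.\end{cases} \]
By \eqref{good} and \eqref{inside}, $\|S(b1_R)\|_{1,R}\lesssim1$.

The difference $(b-\tilde b)1_R$ is the sum over $P\subset R$ of the functions $f_P=(b-[b]_P)1_P$. We estimate $Sf_P$ off $\widehat P$ by \eqref{far}, and on $\widehat P$ by Fubini's theorem and \eqref{near} for a bounded function. This gives
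\[ \int_X|Sf_P|\,d\mu\lesssim\int_P|f_P|\,\omega_P\,d\mu\lesssim\mu(P), \]
by \eqref{good} and \eqref{log}. Therefore $\|S(\tilde b1_R)\|_{1,R}\lesssim1$.

The same argument applies to $S^*$, using $\F^2$. By Lemma \ref{bounded}, $\|S1_F\|_{1,F}\lesssim1$. Finally, on $F$,
\[ T1_F=S1_F+\sum_{P\in\mathcal P}1_P(T1_P-S1_P), \]
and \eqref{recursion} follows from \eqref{inside}.
\end{proof}

\section{Cotlar type estimates and proof of sufficiency}

\subsection{Conjugate exponents}
We prove Theorem \ref{measure}. Take $C_K=\Lambda=1$. The hypotheses pass to the restrictions of $T$ to cubes, so we may assume that $N=1+\|T\|$ is finite. The number $0<\eps<1$ in \eqref{acc0} will be chosen at the end. Set $\vartheta=\min(1/p,1/q)$.

\begin{lem}\label{cotlar}
Let $\mathcal R$ be a family of disjoint subcubes of a cube $Q$. For every integer $n\ge1$,
\[ \sum_{R\in\mathcal R}|t_R(b^1_Q)|\,\mu(R)\lesssim\big(2^n+N(n^{-\vartheta}+2^n\eps^\vartheta)\big)\mu(Q), \]
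with a constant independent of $n$, $\eps$ and $N$.
\end{lem}

\begin{proof}
After multiplying $\mu$ by a constant and dividing $K$ by the same constant, we have $\mu(Q)=1$. Put $b=b^1_Q$ and $g=\sum_Rc_Rb^2_R$, where $|c_R|=1$ and $c_Rt_R(b)=|t_R(b)|$. Then $\|b\|_p\le C_A$ and $\|g\|_q\le C_A$. Define
\[ Ef=\sum_R[f]_R1_R,\qquad T_0f=\sum_R1_RT(f1_R),\qquad Uf=\sum_R1_RT(f1_{X\setminus R}). \]
By \eqref{CZ}, the operators $T$, $T_0$ and $U=1_{\bigcup R}T-T_0$ have norm $\lesssim N$ on each $L^\nu$, $1<\nu<\infty$. The sum to be estimated equals $\langle Ub,Eg\rangle$, and $|Eg|\le1_Q$. By \eqref{acc0}, each of the functions $Tb$ and $T_0^*g=\sum_Rc_R1_RT^*b^2_R$ is bounded by $1$ on $Q$ outside a set of measure at most $\eps$.

Fix $1<\bar p<p$ and $1<\bar q<q$. Summing geometric series under the integral sign, we find
\[ \sum_{k\ge1}\Big(2^{k(1-\bar p/p)}\int_{|b|^p>2^k}|b|^{\bar p}\,d\mu+2^{k(1-\bar q/q)}\int_{|g|^q>2^k}|g|^{\bar q}\,d\mu\Big)\lesssim1. \]
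Choose $k\in\{1,\dots,n\}$ for which the $k$-th term is $\lesssim1/n$. Write $b=b_0+b_1$ and $g=g_0+g_1$, with $b_0=b1_{\{|b|^p\le2^k\}}$ and $g_0=g1_{\{|g|^q\le2^k\}}$. Then
\[ \|b_1\|_{\bar p}\lesssim n^{-\vartheta}2^{-k(1/\bar p-1/p)},\qquad\|g_0\|_{\bar p'}\lesssim2^{k(1/q-1/\bar p')}. \]
Since $1/p+1/q=1$, the two powers of $2$ cancel. The same holds with $b$ and $g$ exchanged, so
\begin{equation}\label{small}
\|b_1\|_{\bar p}\,(1+\|g_0\|_{\bar p'})+\|b_0\|_{\bar q'}\|g_1\|_{\bar q}\lesssim n^{-\vartheta}.
\end{equation}

As $g_0$ is supported on $\bigcup R$, we have $\langle Ub_0,g_0\rangle=\langle Tb_0,g_0\rangle-\langle b_0,T_0^*g_0\rangle$. Consequently
\begin{align*}
\langle Ub,Eg\rangle={}&\langle Ub_1,Eg\rangle+\langle Ub_0,Eg_1\rangle-\langle Tb_1,g_0\rangle+\langle b_0,T_0^*g_1\rangle\\
&+\langle EUb_0-Ub_0,g_0\rangle+\langle Tb,g_0\rangle-\langle b_0,T_0^*g\rangle.
\end{align*}
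The four terms on the first line are $\lesssim Nn^{-\vartheta}$, by \eqref{small}. The fifth is $\lesssim\|b_0\|_\infty\|g_0\|_\infty\le2^n$, by \eqref{osc}. For the sixth, we separate the set where $|Tb|>1$:
\[ |\langle Tb,g_0\rangle|\le\|g_0\|_1+\|g_0\|_\infty\,\eps^{1/q}\|Tb\|_p\lesssim1+2^n\eps^\vartheta N. \]
The seventh is estimated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{measure}]
Let $\eps_0$ be given by Proposition \ref{maximal} for $\nu=\min(p,q)$, and suppose $\eps\le\eps_0/2$. Put
\[ \Lambda_1=C_4\big(2^n+N(n^{-\vartheta}+2^n\eps^\vartheta)\big), \]
and apply Lemma \ref{cotlar} to the maximal subcubes $R$ of $Q$ with $|t_R(b^1_Q)|>\Lambda_1$. If the constant $C_4$ is large enough, independently of $n$, $\eps$ and $N$, their total measure is at most $\eps_0\mu(Q)/2$. Since $t_R(b^1_Q)=0$ for $R\supset Q$, we obtain $T_\#b^1_Q\le1+\Lambda_1$ on $Q$ outside a set of measure at most $\eps_0\mu(Q)$. The same is true of $(T^*)_\#b^2_Q$. Proposition \ref{maximal} yields
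\[ N\le C2^n+CN(n^{-\vartheta}+2^n\eps^\vartheta). \]
Choose $n$ with $Cn^{-\vartheta}\le1/4$, and then $\eps$ with $C2^n\eps^\vartheta\le1/4$. As $N$ is finite, $N\le C2^{n+1}$.
\end{proof}

\subsection{Condition (B)}
The argument is that of \cite[Section 3]{HN}. In view of (A), we may assume $1<p,q<\infty$, $r=q'$ and $s=p'$, and also $C_K\le1$. Let $b=b^1_Q$, and let $R$ be a subcube of $Q$. By \eqref{osc}, $t_R(b)$ differs by $\lesssim\|Mb\|_{p,R}$ from
\[ \frac{\langle T(b1_{X\setminus\widehat R}),b^2_R\rangle}{\mu(R)}=\frac{\langle Tb,b^2_R\rangle-\langle b1_{\widehat R},T^*b^2_R\rangle}{\mu(R)}. \]
The modulus of this quantity is $\lesssim\|Tb\|_{q',R}+\|b\|_{p,\widehat R}$. Hence, almost everywhere on $Q$,
\[ T_\#b\lesssim M\big((Mb)^p\big)^{1/p}+M\big(1_Q|Tb|^{q'}\big)^{1/q'}. \]
A symmetric estimate holds for $T^*$. By the weak type $(1,1)$ of $M$, Proposition \ref{maximal} applies with $\Lambda\lesssim1$. This ends the proof of the first assertion of Theorem \ref{main}.

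\section{Construction of the counterexamples}

From now on $X$ has no atoms. A step function is a function which is supported on a cube and constant on the cubes of some generation. Relations involving step functions are understood almost everywhere. For an operator $T$, we set $T^{(1)}=T$ and $T^{(2)}=-T^*$.

\subsection{Elementary operators}
Let $\D^*$ be the family of cubes with at least two children. Every cube $R$ has a unique subcube $R^*\in\D^*$ with $\mu(R^*)=\mu(R)$, since otherwise a sequence of only children would shrink to an atom. A child of $R\in\D^*$ has measure at most $(1-c)\mu(R)$, with $c>0$ fixed. So the measures of the cubes of $\D^*$ containing a given point grow at least geometrically.

We call $T$ \emph{elementary on $Q$} if its kernel is given as a finite sum $\sum_RK_R$, over distinct subcubes $R\in\D^*$ of $Q$, where $K_R$ is real, supported on $R\times R$, bounded by $1/\mu(R)$, and Lipschitz on $X$ in each variable with constant $1/(l(R)\mu(R))$. For a cube $P$, we denote by $T_P$ the operator obtained by keeping only the terms for which $R$ is a subcube of $P$.

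\begin{lem}\label{elementary}
An elementary operator is an sio with $\alpha=1$ and $C_K\lesssim1$. If $f$ is supported on a cube $P$, then $T^{(i)}_Pf$ is supported on $P$, and $|T^{(i)}f-T_P^{(i)}f|\lesssim\|f\|_{1,P}$ on $X$.
\end{lem}

\begin{proof}
Let $\rho(x,x')\le\rho(x,y)/2$. If $K_R(x,y)$ or $K_R(x',y)$ is not zero, then $y\in R$, $l(R)\gtrsim\rho(x,y)$ and $\mu(R)\gtrsim\lambda(x,y)$. The sum of $1/\mu(R)$ over these cubes is $\lesssim1/\lambda(x,y)$. This and the symmetric argument give \eqref{standard1} and \eqref{standard2}. Only strict ancestors of $P$ contribute to $T^{(i)}f-T^{(i)}_Pf$, and the sum of $1/\mu(R)$ over those in $\D^*$ is $\lesssim1/\mu(P)$.
\end{proof}

For each cube $R$, select two children $R_1,R_2$ of $R^*$. Put $\phi_{R,i}=d_{R_i}/[d_{R_i}]_R$ and $A_i=[\phi_{R,i}^2]_R\approx1$, and define
\begin{equation}\label{bumps}
h_R=\frac{\phi_{R,1}-\phi_{R,2}}{\sqrt{A_1+A_2}},\qquad\chi_R=\frac{A_2\phi_{R,1}+A_1\phi_{R,2}}{A_1+A_2}.
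\end{equation}
These functions are supported on $R^*$, bounded by a constant $C_0$ which also bounds the $\phi_{R,i}$, and Lipschitz with constant $\lesssim1/l(R^*)$. They satisfy $[h_R]_R=[h_R\chi_R]_R=0$ and $[h_R^2]_R=[\chi_R]_R=1$.

Given a cube $Q$, an integer $n$ and $\xi>0$, we choose generations $j_0<j_1<\dots<j_n$ inductively, $j_0$ being that of $Q$. For each of the finitely many subcubes $R\in\D_{j_k}$ of $Q$, define $\bar h_R$ and $\bar\chi_R$ by \eqref{bumps}, after replacing $\phi_{R,i}$, also in $A_i$, by its averages on the cubes of $\D_{j_{k+1}}$. We take $j_{k+1}$ larger than the generations of all these $R^*$, and so large that
\begin{equation}\label{approx}
|\bar h_R-h_R|+|\bar\chi_R-\chi_R|\le\xi.
\end{equation}
Regard $Q$ as a probability space, with $\PP=\mu/\mu(Q)$ and expectation $\E$. Let $\F_k$ be the $\sigma$-algebra generated by $\D_{j_k}$, and $\E_k$ the conditional expectation. Let $\bar h_k$ and $\bar\chi_k$ be the sums of the $\bar h_R$ and of the $\bar\chi_R$ over the subcubes $R\in\D_{j_k}$. They are $\F_{k+1}$-measurable and bounded by $C_0$, with $\bar\chi_k\ge0$ and
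\begin{equation}\label{moments}
\E_k\bar h_k=\E_k(\bar h_k\bar\chi_k)=0,\qquad\E_k\bar h_k^2=\E_k\bar\chi_k=1.
\end{equation}

\subsection{The building block}
Until the end of this section we fix exponents
\begin{equation}\label{range}
1<p,q<\infty,\qquad1/p+1/q>1,\qquad1\le r<q',\qquad1\le s<p',
\end{equation}
and write $(p_1,p_2)=(p,q)$ and $(r_1,r_2)=(r,s)$. Taking $\gamma_i$ slightly smaller than $1/p_i$, we arrange that
\begin{equation}\label{gamma}
0<\gamma_ip_i<1,\qquad\gamma_1+\gamma_2\ge1,\qquad(1-\gamma_2)r_1<1,\qquad(1-\gamma_1)r_2<1.
\end{equation}
In the \emph{symmetric case}, that is when $p=q$ and $r=s$, we take $\gamma_1=\gamma_2$. Set $\kappa=\frac12\min(1/p,1/q)$.

The next lemma produces an operator which almost annihilates a function of mean one, and which sends a function of mean zero almost to a constant. On subcubes it has test functions up to an error $e$ of size at most $N$. This error will be cancelled later by blocks placed at finer scales.

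\begin{lem}\label{block}
Let $Q$ be a cube, $N\ge1$, $0<a\le1/2$ and $\eta>0$. There are an elementary operator $H$ on $Q$, antisymmetric in the symmetric case, and step functions $\beta_1,\beta_2,W,z$ on $Q$ with $|W|\le2$ and $a\le z\le1$, such that the following hold for $i=1,2$.
\begin{enumerate}
\item $[\beta_i]_Q=1$, $[W\beta_i]_Q=0$, $\|\beta_i-1\|_{p_i,Q}\lesssim a^{1/p_i}$ and $\|z^\kappa\|_{p_i,Q}\lesssim a^\kappa$.
\item $\|H^{(i)}\beta_i\|_{r_i,Q}\le\eta$ and $\|H^{(i)}(W\beta_i)+Na\|_{r_i,Q}\le\eta$.
\item Each subcube $R$ of $Q$ supports step functions $v,e$ with $[v]_R=1$, $\|v\|_{p_i,R}\lesssim1$ and
\[ |H^{(i)}_Rv-e|\le\eta,\qquad|e|\lesssim Nz(1+|v|),\qquad\|e\|_{r_i,R}\lesssim N. \]
For all but finitely many $R$, we have $H_R=0$, $v=1_R$ and $e=0$.
\end{enumerate}
The implicit constants do not depend on $Q$, $N$, $a$ or $\eta$.
\end{lem}

\begin{proof}
Let $\eps>0$ be a parameter which will tend to zero, with $C_0\eps\le1/2$ and $N\eps\le1$. We use the filtration above with
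\[ m=\lceil\eps^{-3}\rceil,\qquad n=2m,\qquad\xi=\eps\,2^{-m}/m. \]

\medskip\noindent\emph{Step 1: the martingale $Z$.}
For $k\le m$, put
\[ W_k=\eps\sum_{j<k}\bar h_j,\qquad D_k=\tfrac12W_k^2+\eps^2\sum_{j<k}\big(\tfrac12\bar h_j^2+\bar\chi_j\big). \]
Let $\sigma$ be the first $k$ such that $D_k\ge1$ or $k=m$, and let $W=W_\sigma$. Then $\E W=0$. Since $|W_k|<\sqrt2$ for $k<\sigma$, we have $|W_k|\le2$ for $k\le\sigma$, and $0\le D_\sigma\le1+C\eps$. By \eqref{moments}, $\eps^2\E\sigma\le\E D_\sigma\lesssim1$. Hence $\PP(D_\sigma<1)\le\PP(\sigma=m)\lesssim\eps$, and
\begin{equation}\label{D}
\|D_\sigma-1\|_{r_i,Q}\to0\qquad\text{as }\eps\to0.
\end{equation}
Define a martingale by
\[ Z_k=aW_{\min(k,\sigma)}\quad(k\le m),\qquad Z_{k+1}=(1+\eps\bar h_k)Z_k\quad(m\le k<n), \]
and set
\[ Y_k=\max(1,|Z_0|,\dots,|Z_k|),\qquad Z^*=\max_{k\le n}|Z_k|,\qquad z=\max(a,\min(1,Z^*)). \]
We have $|Z_k|\le2a\le1$ for $k\le m$, and $(|Z_k|)_{k\ge m}$ is a martingale. Doob's inequality gives
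\begin{equation}\label{doob}
\PP(Z^*>t)\le\frac{2a}t\quad(t>0),\qquad\E_k(Y_n/Y_k)^\nu\lesssim1\quad(0<\nu<1).
\end{equation}
The second estimate holds because $\PP(Y_n>tY_k\mid\F_k)\le1/t$ for $t\ge1$. For $0<\nu<1$, Taylor's formula and \eqref{moments} give $\E_k(1+\eps\bar h_k)^\nu\le1-c_\nu\eps^2$ with $c_\nu>0$. Therefore
\begin{equation}\label{decay}
\E|Z_n|^\nu\le(1-c_\nu\eps^2)^m\to0\qquad\text{as }\eps\to0.
\end{equation}

\medskip\noindent\emph{Step 2: the functions $\beta_i$.}
Define martingales by $\beta_{i,k}=1$ for $k\le m$ and
\[ \beta_{i,k+1}=\beta_{i,k}+\gamma_iY_k^{\gamma_i-1}\big(|Z_{k+1}|-|Z_k|\big),\qquad m\le k<n, \]
and let $\beta_i=\beta_{i,n}$. Omitting the index $i$, we claim that
\begin{equation}\label{AY}
\Theta_k:=(1-\gamma)Y_k^\gamma+\gamma Y_k^{\gamma-1}|Z_k|\le\beta_k\le2Y_k^\gamma.
\end{equation}
For $k\le m$ we have $0\le\beta_k-\Theta_k\le1$. For $k\ge m$, the difference $\beta_k-\Theta_k$ does not change from $k$ to $k+1$ if $Y_{k+1}=Y_k$. Otherwise $Y_{k+1}=|Z_{k+1}|\le2Y_k$, and it changes by
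\[ \gamma Y_k^{\gamma-1}(Y_{k+1}-Y_k)-(Y_{k+1}^\gamma-Y_k^\gamma). \]
By the mean value theorem, this lies between $0$ and $Y_{k+1}^\gamma-Y_k^\gamma$. So $0\le\beta_k-\Theta_k\le Y_k^\gamma$ for all $k$, and \eqref{AY} follows because $\Theta_k\le Y_k^\gamma$. In particular $\beta_{i,k}\approx Y_k^{\gamma_i}$.

Since $\E_m\beta_i=1$, we have $\E\beta_i=1$ and $\E(W\beta_i)=0$. Where $Z^*\le1$, we have $\beta_i-1=\gamma_i(|Z_n|-|Z_m|)$. Together with \eqref{AY}, this shows that $|\beta_i-1|\le2\min(Z^*,(Z^*)^{\gamma_i})$. By \eqref{doob},
\[ \E|\beta_i-1|^{p_i}\lesssim a\int_0^1t^{p_i-2}\,dt+a\int_1^\infty t^{\gamma_ip_i-2}\,dt\lesssim a. \]
Likewise $\E z^{\kappa p_i}\lesssim a^{\kappa p_i}$, because $\kappa p_i<1$. This proves (1).

\medskip\noindent\emph{Step 3: the operator.}
Set
\[ u_{1,k}=\frac{Z_k}{\beta_{2,k}},\qquad u_{2,k}=\frac{Z_k}{\beta_{1,k}},\qquad g_{i,k}=\frac{u_{i,k+1}-u_{i,k}}{\beta_{i,k}}. \]
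The condition $\gamma_1+\gamma_2\ge1$ gives the essential bound
\begin{equation}\label{cap}
\frac{|u_{i,k}|}{\beta_{i,k}}=\frac{|Z_k|}{\beta_{1,k}\beta_{2,k}}\lesssim\frac{|Z_k|}{Y_k}\le z\le1.
\end{equation}
On a subcube $R\in\D_{j_k}$, all $\F_k$-measurable functions are constant, and $g_{i,k}=G_{R,i}(\bar h_R)$ for the following functions $G_{R,i}$ of a real variable. If $k<m$, then $G_{R,i}(t)=1_{\{k<\sigma\}}a\eps t$. If $k\ge m$, then
\[ G_{R,i}(t)=\frac{Z_k}{\beta_{1,k}\beta_{2,k}}\Big(\frac{1+\eps t}{1+\eps\zeta_{3-i}t}-1\Big),\qquad\zeta_i=\frac{\gamma_iY_k^{\gamma_i-1}|Z_k|}{\beta_{i,k}}, \]
where $0\le\zeta_i\le1$ by \eqref{AY}. In both cases $G_{R,i}(0)=0$, and $|G_{R,i}'|\lesssim\eps$ on $[-C_0,C_0]$ by \eqref{cap}. Define
\[ K_{R^*}(x,y)=\frac N{\mu(R)}\Big(G_{R,1}(h_R(x))\,\chi_R(y)-\chi_R(x)\,G_{R,2}(h_R(y))\Big). \]
Let $H_k$ have as kernel the sum of these functions over the subcubes $R\in\D_{j_k}$, and let $H=\sum_{k<n}H_k$. If $N\eps$ is small enough, $H$ is elementary on $Q$. In the symmetric case $G_{R,1}=G_{R,2}$, and $H$ is antisymmetric.

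We compute with the model operators
\[ L_kf=N\big(g_{1,k}\,\E_k(\bar\chi_kf)-\bar\chi_k\,\E_k(g_{2,k}f)\big), \]
which commute with multiplication by $\F_k$-measurable functions. By \eqref{approx}, $|H_kf-L_kf|\lesssim\xi\|f\|_\infty$. All the functions to which we apply these operators are $\lesssim Y_n\le2^m$ in modulus. By the choice of $\xi$, replacing every $H_k$ by $L_k$ thus causes a total error $O(\eps)$, uniformly on $Q$. Passing to $-H_k^*$ and $-L_k^*$ exchanges the indices $1$ and $2$, so it suffices to prove (2) and (3) for $i=1$.

\medskip\noindent\emph{Step 4: proof of \textup{(2)}.}
The increment $\beta_{1,k+1}-\beta_{1,k}$ is an $\F_k$-measurable multiple of $\bar h_k$, so $\E_k(\bar\chi_k\beta_1)=\beta_{1,k}$ by \eqref{moments}. Moreover,
\[ \beta_{2,k}\,\E_k(g_{2,k}\beta_1)=\E_k(u_{2,k+1}\beta_{1,k+1})-u_{2,k}\beta_{1,k}=\E_kZ_{k+1}-Z_k=0. \]
Hence
\begin{equation}\label{telescope}
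L_k\beta_1=N(u_{1,k+1}-u_{1,k}),
\end{equation}
and $\sum_kL_k\beta_1=Nu_{1,n}$, because $Z_0=0$. By \eqref{AY},
\begin{equation}\label{u}
|u_{1,k}|\lesssim|Z_k|\,Y_k^{-\gamma_2}\le|Z_k|^{1-\gamma_2}.
\end{equation}
So $\|u_{1,n}\|_{r_1,Q}\to0$, by \eqref{decay} and \eqref{gamma}. This gives the first inequality in (2) for small $\eps$.

For $k<m$ we have $\E_{k+1}(W\beta_1)=W_{\min(k+1,\sigma)}$, and therefore
\[ L_k(W\beta_1)=1_{\{k<\sigma\}}\,Na\,(\eps\bar h_kW_k-\eps^2\bar\chi_k). \]
Since $2\eps\bar h_kW_k=W_{k+1}^2-W_k^2-\eps^2\bar h_k^2$, these terms add up to $Na(W^2-D_\sigma)$. By \eqref{telescope}, the terms with $k\ge m$ add up to $NW(u_{1,n}-aW)$. Thus
\[ \sum_{k<n}L_k(W\beta_1)=NWu_{1,n}-NaD_\sigma, \]
and the second inequality in (2) follows from \eqref{D}.

\medskip\noindent\emph{Step 5: proof of \textup{(3)}.}
If no term of $H$ is indexed by a subcube of $R$, take $v=1_R$ and $e=0$. Otherwise, let $k$ be the least index for which some $P\in\D_{j_k}$ has $P^*$ among the subcubes of $R$. Then either $P$ is a subcube of $R$, or $R$ lies between $P$ and $P^*$. In both cases $R\in\F_k$ up to a null set, and $H_R=1_R\sum_{j\ge k}H_j$. Put
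\[ v=1_R\,\frac{\beta_1}{\beta_{1,k}},\qquad e=1_R\,N\,\frac{u_{1,n}-u_{1,k}}{\beta_{1,k}}. \]
Then $[v]_R=1$, and $|H_Rv-e|\lesssim\eps$ by \eqref{telescope}. The bound $|e|\lesssim Nz(1+v)$ follows from \eqref{cap}. Finally, \eqref{AY}, \eqref{u} and $\gamma_1\ge1-\gamma_2$ give
\[ v\lesssim(Y_n/Y_k)^{\gamma_1},\qquad|e|\lesssim N(Y_n/Y_k)^{1-\gamma_2}. \]
The two norm estimates now follow from \eqref{doob} and \eqref{gamma}.
\end{proof}

\subsection{Iteration}
We stack blocks with parameters $N,N/2,\dots,1$. Each block cancels the errors of the preceding one. The estimate on $z$ ensures that the norms of the test functions do not grow with the number of blocks.

\begin{prop}\label{iteration}
There are $0<\theta\le1/2$ and $B<\infty$ with the following property. Let $Q$ be a cube, $N\in\{1,2,4,\dots\}$, $0<a\le\theta$ and $0<\eta\le1$. There is an elementary operator $T$ on $Q$, antisymmetric in the symmetric case, such that for $i=1,2$:
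\begin{enumerate}
\item $Q$ supports a step function $w$ with $[w]_Q=1$, $\|w\|_{p_i,Q}\le1+a^\kappa$ and $\|T^{(i)}w\|_{r_i,Q}\le\eta$;
\item $Q$ supports a step function $f$ with $[f]_Q=0$, $\|f\|_{p_i,Q}\le4$ and $\|T^{(i)}f+Na\|_{r_i,Q}\le\eta$;
\item each subcube $R$ of $Q$ supports a step function $b$ with $[b]_R=1$, $\|b\|_{p_i,R}\le B$ and $\|T^{(i)}_Rb\|_{r_i,R}\le B$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{block}(1) and $1/p_i\ge2\kappa$, we have for $a\le\theta\le1/2$
\[ \|\beta_i(1+(\theta z)^\kappa)\|_{p_i,Q}\le1+\theta^\kappa\|z^\kappa\|_{p_i,Q}+2\|\beta_i-1\|_{p_i,Q}\le1+C\theta^\kappa a^\kappa. \]
We fix $\theta$ with $C\theta^\kappa\le1$, so that
\begin{equation}\label{lyapunov}
\|\beta_i(1+(\theta z)^\kappa)\|_{p_i,Q}\le1+a^\kappa.
\end{equation}
We argue by induction on $N$. Let $H,\beta_i,W,z$ be given by Lemma \ref{block} for $Q$, $N$, $a$ and $\eta/2$. If $N=1$, take $T=H$, $w=\beta_i$, $f=W\beta_i$ and $b=v$. The three properties hold if $B$ is large enough.

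Let $N\ge2$. Take a generation $J$, larger than those of the cubes indexing the terms of $H$, such that $\beta_i$, $W$, $z$ and the finitely many nontrivial pairs $v,e$ are constant on the subcubes $P\in\D_J$ of $Q$. Denote the value of such a function on $P$ by a subscript $P$. Apply the induction hypothesis to each $P$, with parameters $N/2$, $\theta z_P$ and a small $\eta'$. We get operators $T_P$ and, for each $i$, functions $w_P$ and $f_P$. Then
\[ T=H+\sum_PT_P \]
is elementary on $Q$, and antisymmetric in the symmetric case.

Fix $i$ and a subcube $R$ of generation at most $J$. If $x,y$ are supported on $R$ and constant on each $P$, set
\[ \Psi(x,y)=\sum_{P\subset R}(x_Pw_P+y_Pf_P). \]
This function has mean $x_P$ on $P$, and
\begin{equation}\label{lift1}
\|\Psi(x,y)\|_{p_i,R}\le\|x(1+(\theta z)^\kappa)\|_{p_i,R}+4\|y\|_{p_i,R}.
\end{equation}
We have $T_R=H_R+\sum_{P\subset R}T_P$. The kernel of $H_R$ is Lipschitz, and $\Psi(x,y)-x$ has mean zero on each $P$. Consequently
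\begin{equation}\label{lift2}
\big\|T_R^{(i)}\Psi(x,y)-H_R^{(i)}x+\tfrac12N\theta zy\big\|_{r_i,R}\le(C_H\delta^J+\eta')(\|x\|_\infty+\|y\|_\infty),
\end{equation}
where $C_H$ depends on $H$, but not on $R$, $J$ or $\eta'$. We choose
\[ w=\Psi(\beta_i,0),\qquad f=\Psi(W\beta_i,0),\qquad b=\Psi\Big(v,\frac{2e}{N\theta z}\Big), \]
the first two with $R=Q$. The pairs $(x,y)$ used here are bounded independently of $J$ and $\eta'$. So the right side of \eqref{lift2} is at most $\eta/2$ for all of them, if $J$ is large and $\eta'$ is small.

Properties (1) and (2) now follow from \eqref{lyapunov}, \eqref{lift1}, \eqref{lift2} and Lemma \ref{block}(1), (2). By Lemma \ref{block}(3), $|2e/(N\theta z)|\lesssim\theta^{-1}(1+|v|)$. Hence $\|b\|_{p_i,R}\lesssim\theta^{-1}$ by \eqref{lift1}, while $\|T^{(i)}_Rb\|_{r_i,R}\le\eta$ by \eqref{lift2}. These bounds depend neither on $N$ nor on $B$. They give (3) for cubes of generation at most $J$, provided $B$ was chosen large enough at the outset. Any other subcube lies in some $P$, and (3) holds for it by the induction hypothesis, with the same $B$.
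\end{proof}

\section{Proof of necessity}

Fix a cube $Q_0$. Let $T$ be elementary on $Q_0$, and suppose that test functions have been chosen on the subcubes of $Q_0$. We complete them by
\begin{equation}\label{extend}
b^i_Q=1_Q\ \text{ if }Q\cap Q_0=\varnothing,\qquad b^i_Q=b^i_{Q_0}+1_{Q\setminus Q_0}\ \text{ if $Q$ is an ancestor of }Q_0.
\end{equation}
By Lemma \ref{elementary}, it suffices to verify \eqref{acc1}, \eqref{acc2} and \eqref{acc3} for the subcubes of $Q_0$, with $T_Q$ and $Q$ in place of $T$ and $\widehat Q$.

\subsection{The range $r<q'$, $s<p'$, and proof of Theorem \ref{anti}}\label{both}
Assume \eqref{range}, and apply Proposition \ref{iteration} on $Q_0$ with $a=\theta$ and $\eta=1$. The operator $T$ has $C_K\lesssim1$ and, by (3), a $(p,q;r,s)$ system whose constant is independent of $N$. On the other hand, (2) provides $f$ with
\[ \|f\|_{p,Q_0}\le4,\qquad\|Tf\|_{p,Q_0}\ge\|Tf\|_{1,Q_0}\ge N\theta-1. \]
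By \eqref{CZ}, $\|T\|\to\infty$ as $N\to\infty$. So $(p,q;r,s)$ is not admissible, and neither is any quadruple with smaller exponents.

If $1<p=q<2$ and $r=s<p'$, the kernels are real and antisymmetric. This proves the necessity in Theorem \ref{anti}. The sufficiency is part of Theorem \ref{main}.

\subsection{The case where only one of the duality relations fails}
Let $p,q>1$ with $1/p+1/q>1$, and suppose that (B) fails. By symmetry we may assume $s<p'$. Since also $q<p'$, and since raising an exponent strengthens the hypotheses, it suffices to show that $(p,q;\infty,q)$ is not admissible for $1<q<p'$.

The quadruple $(p,q;p,q)$ satisfies \eqref{range}. Let $T$ and $b^i_Q$ be given for it by Section \ref{both}. We shall add to $T$ a bounded operator which lives at one very fine generation $J$.

Dividing the functions $\big(1-2\rho(\cdot,P)/(a_0l(P))\big)_+$, $P\in\D_J$, by their sum, we obtain a partition of unity $(\varphi_P)$ on $X$, with Lipschitz constants $\lesssim1/l(P)$. Set
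\[ Vf=\sum_{P\in\D_J,\ P\subset Q_0}[fh_P]_P\,\varphi_P. \]
Then $|Vf|+|V^*f|\lesssim Mf$.

Let us check that $V$ is an sio with $\alpha=1$ and kernel constant $\lesssim1$. As $P^*$ is dense in $P$, we have $\diam P\le C_1l(P^*)$. If $\diam P\le a_0l(P)/2$, then $\varphi_P$ is supported on $B(z_P,a_0l(P))\subset P$. Otherwise $l(P)\lesssim l(P^*)$. In both cases $\varphi_P$ and $h_P$ are bounded, Lipschitz with constant $\lesssim1/l(P^*)$, and supported on a common ball of radius $\approx l(P^*)$ and measure $\approx\mu(P)$. So each kernel $\varphi_P(x)h_P(y)/\mu(P)$ satisfies \eqref{standard1} and \eqref{standard2} uniformly. So does their sum, because each $y$ lies in at most one $P$.

If $Q$ is a subcube of $Q_0$ with $T_Q=0$, put $\tilde b_Q=1_Q$. Then $|(T+V)\tilde b_Q|\lesssim1$. There are only finitely many other subcubes $Q$. For each of them, $F_Q=T_Qb^1_Q$ is Lipschitz on $X$ and supported on $Q$, with $\|F_Q\|_{p,Q}\le B$. Take $J$ so large that the corresponding $b^1_Q$ are constant on the cubes of $\D_J$, and put
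\[ \tilde b_Q=b^1_Q-\sum_{P\in\D_J}[F_Q]_P\,h_P. \]
For large $J$ this function is supported on $Q$, with $[\tilde b_Q]_Q=1$ and $\|\tilde b_Q\|_{p,Q}\lesssim1$. We have $Vb^1_Q=0$, and $Vh_P=\varphi_P$ for $P\subset Q_0$. Hence
\[ (T_Q+V)\tilde b_Q=\Big(F_Q-\sum_{P\in\D_J}[F_Q]_P\,\varphi_P\Big)+T_Q(\tilde b_Q-b^1_Q). \]
Both terms tend to zero uniformly on $X$ as $J\to\infty$. The first does so because $F_Q$ is Lipschitz. The second does so because $T_Q$ has a Lipschitz kernel and $\tilde b_Q-b^1_Q$ has mean zero on each $P$. For large $J$, Lemma \ref{elementary} gives $|(T+V)\tilde b_Q|\lesssim1$ on $X$.

Define $\tilde b_Q$ for the remaining cubes by \eqref{extend}; the last bound persists. Since $V^*$ is bounded on $L^q$, the functions $\tilde b_Q,b^2_Q$ form a $(p,q;\infty,q)$ system for $T+V$, with a constant independent of $N$. But $\|T+V\|\ge\|T\|-C\to\infty$.

\subsection{The endpoint $p=1$}
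By symmetry and monotonicity, it remains to show that $(1,\infty;\infty,\infty)$ is not admissible. Use the generations $j_0<\dots<j_n$ of Section 7.1 on $Q_0$, with $\xi=1/n$. Let $T$ be the elementary operator with terms
\[ K_{R^*}(x,y)=c\,\frac{h_R(x)\,\phi_{R,1}(y)}{\mu(R)},\qquad R\in\D_{j_k},\ R\subset Q_0,\ k<n, \]
where $c>0$ is a small constant.

Let $Q$ be a subcube of $Q_0$. Then $T_Q^*1_Q=0$, and we take $b^2_Q=1_Q$. Descend from $Q$ to a cube $Q'$ of generation at least $j_n$, avoiding the child $R_1$ each time one of the cubes $R^*$ is met. The function $b^1_Q=\mu(Q)\mu(Q')^{-1}1_{Q'}$ satisfies $[b^1_Q]_Q=\|b^1_Q\|_{1,Q}=1$ and $T_Qb^1_Q=0$. So $T$ has a $(1,\infty;\infty,\infty)$ system whose constant is independent of $n$. However, the $\bar h_k$ are orthonormal in $L^2(\PP)$, and \eqref{approx} gives
\[ \|T1_{Q_0}\|_{2,Q_0}\ge c\Big(\Big\|\sum_{k<n}\bar h_k\Big\|_{2,Q_0}-1\Big)=c(\sqrt n-1). \]
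The proof of Theorem \ref{main} is complete. \qed

\begin{remark}\label{single}
In each example the kernel is bounded and supported on $B_0\times B_0$, where $B_0$ is a ball of radius $\approx l(Q_0)$ containing $Q_0$. If $X$ is unbounded, place examples with norms tending to infinity on cubes $Q_k\in\D_0$ which leave every bounded set and whose balls are disjoint. Their sum is an sio which is not bounded on $L^2(X)$. It has a $(p,q;r,s)$ system: keep the test functions on the subcubes of the $Q_k$, and use $\sum_{Q_k\subset Q}b^i_{Q_k}+1_{Q\setminus\bigcup_kQ_k}$ on any other cube $Q$.
\end{remark}

\end{document}
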